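# Embedded CMC hypersurfaces in positive Ricci curvature: a short proof by local minimisation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bellettini and Workman proved that a closed manifold of dimension at least 3 with positive Ricci curvature contains an embedded hypersurface of any prescribed nonzero constant mean curvature, smooth outside a set of codimension 7. We give a short proof whose only substantial input is the classical regularity theorem for minimisers. A mountain pass argument among sets of finite perimeter directly produces a set that minimises in every small ball. The same idea reproves their theorem on the Allen–Cahn min-max.

## 1. Introduction

Throughout, $N$ is a closed connected Riemannian manifold of dimension $n+1\ge3$ with $\mathrm{Ric}\ge\kappa>0$, and $\lambda\in\mathbb R$. For a set $E$ with perimeter $P(E)$ and volume $|E|$, put
$$A(E)=P(E)-\lambda|E|.$$
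We say that $E$ *minimises in* an open set $B$ if $A(E)\le A(F)$ whenever $E\Delta F\Subset B$.

**Theorem A.** *There is a nonempty, smooth, embedded, two-sided hypersurface $M\subset N$ of constant mean curvature $\lambda$ such that $\overline M\setminus M$ is empty if $n\le6$, finite if $n=7$, and of Hausdorff dimension at most $n-7$ if $n\ge8$.*

*Moreover, $M$ is connected and has Morse index one. It is the regular part of the boundary of a set that minimises in every ball of some fixed radius $r>0$.*

### Previous results

In any closed manifold of dimension at least 3, hypersurfaces of constant mean curvature $\lambda\neq0$ were constructed by Zhou–Zhu [ZZ] ($n\le6$) and Dey [D] ($n\ge7$) using Almgren–Pitts theory, and by Bellettini–Wickramasekera [BWi] using the Allen–Cahn equation. These hypersurfaces may touch themselves.

For $\lambda\ne0$, the first paragraph of Theorem A is the main theorem of Bellettini–Workman [BWo]. They also proved connectedness and the index statement, and showed that the Allen–Cahn min-max produces such a hypersurface. To my knowledge, theirs is the only previous proof. It starts from [BWi], which rests on the regularity theory for stable varifolds. It then excludes touching points by a multi-stage path of Allen–Cahn profiles, built from a study of the distance function and its cut locus.

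Building on [BWo], Bellettini and Marshall-Stevens [BM] proved that this hypersurface minimises near each *isolated* singular point.

### What is new

The main theorem of [BWo] is proved completely in §§2–4, from classical facts about sets of finite perimeter. The proof uses no earlier min-max theorem, no varifolds, no Allen–Cahn equation, and no regularity or compactness theory for stable hypersurfaces. Touching points and multiplicities never have to be analysed.

The conclusion is also stronger. Minimality holds near *every* point, so all tangent cones are area-minimising, including those at non-isolated singularities. The case $\lambda=0$ is included.

Sections 5 and 6 are complements. The first proves connectedness and index one. The second recovers the Allen–Cahn statement of [BWo], again without the regularity theory of [BWi].

### The idea

Below the mountain pass level, every set can be connected to exactly one of $\emptyset$ and $N$. Call this its *colour*. Positive Ricci curvature implies that modifying a set in a small ball cannot change its colour, because the set can be pushed downhill while that ball is kept frozen. Consequently, a set that is a limit of both colours cannot be improved in a small ball.

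Using instability elsewhere to pay for a local modification is an idea found in [BWo], [BM] and [CLS]. Replacing a set one ball at a time goes back to Almgren and Pitts [P]. Lemma 1 is a form of the logarithmic cutoff trick.

## 2. Classical facts

Let $\mathcal C$ be the space of sets of finite perimeter in $N$, modulo null sets, with the metric $|E\Delta F|$. The term *local minimiser* refers to this metric. We represent a set by its points of density one, and write $\mu_E$ for its perimeter measure and $\nu$ for its outer normal. The sets $\emptyset$ and $N$ are called *trivial*. Put
$$K_c=\{E\in\mathcal C:A(E)\le c\},\qquad \operatorname{div}_\nu X=\operatorname{div}X-\langle\nabla_\nu X,\nu\rangle .$$
A general reference for the following facts is [Mag].

**(F1) Compactness and isoperimetry.** Each $K_c$ is compact. If $E_j\to E$ and $\mu_{E_j}\rightharpoonup\mu$, then $\mu\ge\mu_E$. Since $P(E)\ge c_N\min(|E|,|N\setminus E|)^{n/(n+1)}$, we can fix $m\in(0,|N|/2)$ and $\omega>0$ such that
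$$A(E)\ge A(T)+\omega\quad\text{whenever $T$ is trivial and }|E\Delta T|=m.\tag{1}$$

**(F2) Cut and paste** [Mag, Ch. 16]. If $O$ is a finite union of small open balls and $\mu_F(\partial O)=\mu_G(\partial O)=0$, then
$$P\big((F\cap O)\cup(G\setminus O)\big)\le\mu_F(O)+\mu_G(N\setminus O)+\mathcal H^n\big((F\Delta G)\cap\partial O\big).$$

**(F3) Regularity of minimisers** (De Giorgi, Federer, Simons, Massari; see [Mag, Part III], and [Mor] for manifolds). Suppose $E$ minimises in a neighbourhood of each point of an open set $\Omega$. Then $\Omega\cap\operatorname{spt}\mu_E=M\sqcup S$, where:

- $M$ is a smooth embedded hypersurface that locally bounds $E$ and has mean curvature $\lambda$, and $\mu_E=\mathcal H^n\llcorner M$ in $\Omega$;
- $S$ is closed in $\Omega$, and is empty if $n\le6$, discrete if $n=7$, and of dimension at most $n-7$ if $n\ge8$.

**(F4) Variations** [Mag, Ch. 17], [BCE]. The first derivative of $A$ at $E$ along the flow of a vector field $X$ is $\int(\operatorname{div}_\nu X-\lambda\langle X,\nu\rangle)\,d\mu_E$. In the setting of (F3), if $X$ has compact support in $\Omega\setminus S$ and equals $\varphi\nu$ on $M$, the second derivative is
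$$Q(\varphi)=\int_M|\nabla^M\varphi|^2-\big(|\mathrm{II}|^2+\mathrm{Ric}(\nu,\nu)\big)\varphi^2 .$$

## 3. Going downhill with a ball frozen

Given $p\in N$, write $\rho=\operatorname{dist}(p,\cdot)$. The next lemma is where we use $n\ge2$.

**Lemma 1.** *For every sufficiently small $R>0$ there is $r\in(0,R/2)$ with the following property. For each $p\in N$ there are a smooth function $\phi$ and a smooth vector field $X$, both vanishing on $B_{2r}(p)$, such that $\phi=1$ outside $B_R(p)$ and, for every unit tangent vector $\nu$,*
$$|\nabla\phi|^2\le\operatorname{div}_\nu X-|\lambda|\,|\langle X,\nu\rangle|+\tfrac\kappa2\phi^2.\tag{2}$$

*Proof.* All constants will be independent of $p$ and $\nu$. Take $2R$ below the injectivity radius. Put $Lf=\operatorname{div}_\nu\nabla f-|\lambda||\partial_\nu f|$ and $t=\partial_\nu\rho$. Since $\nabla^2(\rho^2/2)=g+O(\rho^2)$, for small $\rho>0$ we have $L(\rho^2)\ge1$ and
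$$L\log\rho\ \ge\ \frac{n-2+2t^2}{\rho^2}-C-\frac{|\lambda t|}{\rho}\ \ge\ \frac{t^2}{\rho^2}-\Lambda,\qquad \Lambda=C+\frac{\lambda^2}4 .$$

Let $h=\eta(\rho)$, where $\eta$ is smooth and nondecreasing, $\eta(s)=\log s+\Lambda s^2$ for $s\le R$, and $\eta$ is constant for $s\ge2R$. If $R$ is small, then $Lh\ge t^2/\rho^2\ge\frac14(\partial_\nu h)^2$ on $B_R(p)\setminus\{p\}$. Hence, for some $C_0>0$,
$$Lh\ge\tfrac14(\partial_\nu h)^2-C_0\mathbf 1_{N\setminus B_R(p)}\quad\text{on }N\setminus\{p\}.$$

Let $\delta=\kappa/(2C_0)$. Choose a smooth $\chi:\mathbb R\to[0,1]$ that vanishes near $-\infty$, equals $1$ on $[\eta(R),\infty)$, and satisfies $0\le\chi'\le\delta$ and $(\chi')^2\le\delta\chi/4$. The square of a function rising slowly enough from $0$ to $1$ will do.

Set $\phi=\chi(h)$ and $X=\delta\phi\nabla h$. Since $\eta(s)\to-\infty$ as $s\to0$, both vanish on $B_{2r}(p)$ for some $r>0$. Finally,
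$$\begin{aligned}\operatorname{div}_\nu X-|\lambda||\langle X,\nu\rangle|&=\delta\chi'(h)\big(|\nabla h|^2-(\partial_\nu h)^2\big)+\delta\chi(h)Lh\\&\ge\chi'(h)^2|\nabla h|^2-\tfrac\kappa2\mathbf 1_{N\setminus B_R(p)},\end{aligned}$$
which gives (2). ∎

Fix such $R$ and $r$, with $R$ so small that also $\Delta\rho\ge|\lambda|$ on $B_R(p)\setminus\{p\}$ for all $p$.

**Lemma 2.** *Let $G$ be a local minimiser of $A$ among the sets that agree with $G$ on $B_r(p)$. Then $G\Delta T\subset B_R(p)$ for a trivial set $T$.*

*Proof.* Let $\Omega=N\setminus\overline{B_r(p)}$. A change in a small ball is small in $\mathcal C$, so (F3) applies to $G$ in $\Omega$. By (F4), $Q\ge0$, so
$$\kappa\int\varphi^2\,d\mu_G\le\int|\nabla\varphi|^2\,d\mu_G\tag{3}$$
for Lipschitz $\varphi$ with compact support in $\Omega\setminus S$.

We extend (3) across $S$ in the usual way. Take $\phi,X$ from Lemma 1 and let $S'=S\cap\operatorname{spt}\phi$. Comparing $G$ with $G\setminus B_s(x)$ gives $\mu_G(B_s(x))\le Cs^n$ for $x\in S'$ and small $s$. Since $S'$ is compact and $\mathcal H^{n-2}$-null, it is covered by finitely many balls $B_{s_k}(x_k)$, $x_k\in S'$, with $\sum s_k^{n-2}$ as small as we like. Let $\zeta$ be the minimum of the linear cutoffs that vanish on $B_{s_k}(x_k)$ and equal $1$ outside $B_{2s_k}(x_k)$. Then
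$$\int\big(|\nabla\zeta|^2+1-\zeta\big)\,d\mu_G\le C\sum s_k^{n-2}.\tag{4}$$
Applying (3) to $\zeta\phi$ and passing to the limit proves (3) for $\varphi=\phi$.

On the other hand, the first variation along $X$ vanishes, so integrating (2) gives
$$\int|\nabla\phi|^2\,d\mu_G\le\frac\kappa2\int\phi^2\,d\mu_G.$$
Thus $\int\phi^2\,d\mu_G=0$. So $G$ has no perimeter in the connected open set $N\setminus\overline{B_R(p)}$, and $\mathbf 1_G$ is constant there. ∎

Applying Lemma 2 at two points more than $2R$ apart shows that **every local minimiser of $A$ on $\mathcal C$ is trivial.**

Say that $E$ *descends to* a trivial set $T$ if $E$ and $T$ lie in the same connected component of $K_{A(E)}$.

**Lemma 3.** *If $T$ is trivial and $G\Delta T\subset B_R(p)$, then $G$ descends to $T$.*

*Proof.* Let $H=G\Delta T$ and $B_s=B_s(p)$. For almost every $s\in(0,R)$, the divergence theorem gives
$$|\lambda|\,|H\setminus B_s|\le\int_{H\setminus B_s}\Delta\rho\le\mu_H(N\setminus B_s)-\mathcal H^n(H\cap\partial B_s)=P(H)-P(H\cap B_s).$$
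So $G_s=T\Delta(H\cap B_s)$ satisfies $A(G_s)\le A(G)$. By lower semicontinuity this holds for all $s\in[0,R]$. The path $s\mapsto G_s$ is continuous and joins $T$ to $G$. ∎

**Proposition 4.** *If $E,F\in\mathcal C$ and $E\Delta F\Subset B_r(p)$, then $E$ and $F$ descend to a common trivial set. In particular, every set descends to a trivial set.*

*Proof.* Write $B=B_r(p)$ and consider the closed subsets of $\mathcal C$
$$\mathcal X=\{G:G\cap B=E\cap B\},\qquad\mathcal Z=\{G:G\Delta T\subset B_R(p)\text{ for some trivial }T\}.$$
Let $\mathcal Y$ be the component of $E$ in the compact space $\mathcal X\cap K_{A(E)}$. We claim that $\mathcal Y$ meets $\mathcal Z$.

Suppose not. A component of a compact metric space is the intersection of the open-and-closed sets containing it. By compactness, some open-and-closed subset $\mathcal D\supset\mathcal Y$ of $\mathcal X\cap K_{A(E)}$ misses $\mathcal Z$. Let $G$ minimise $A$ on the compact set $\mathcal D$. Any $G'\in\mathcal X$ near $G$ either lies in $\mathcal D$ or has $A(G')>A(E)\ge A(G)$. So $G$ is a local minimiser on $\mathcal X$. Lemma 2 gives $G\in\mathcal Z$, a contradiction.

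Now define $\tau(G)=(G\setminus B)\cup(F\cap B)$ for $G\in\mathcal X$. This map is continuous and $\tau(E)=F$. Since perimeter is local and $E\Delta F\Subset B$,
$$A(\tau(G))-A(G)=A(F)-A(E).$$
Hence $\tau(\mathcal Y)$ is a connected subset of $K_{A(F)}$ containing $F$.

Take $G\in\mathcal Y\cap\mathcal Z$. The sets $G$ and $\tau(G)$ agree with the same trivial set $T$ outside $B_R(p)$. By Lemma 3 both descend to $T$, and therefore so do $E$ and $F$. ∎

## 4. The mountain pass

Define
$$\beta=\inf\{c:\ \emptyset\text{ and }N\text{ lie in the same component of }K_c\}.$$
The sublevel sets of a Morse function form a path from $\emptyset$ to $N$ with bounded perimeter, so $\beta<\infty$. A connected family containing $\emptyset$ and $N$ contains sets of every volume in $[0,|N|]$. So (1) gives
$$\beta>\max\{A(\emptyset),A(N)\}.\tag{5}$$

By Proposition 4 and the definition of $\beta$, a set with $A<\beta$ descends to exactly one trivial set. We call this its *colour*, and write $U_T$ for the family of sets of colour $T$. Thus $\{A<\beta\}=U_\emptyset\sqcup U_N$. Proposition 4 also gives:

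> **(∗)** If $A(E),A(F)<\beta$ and $E\Delta F\Subset B_r(p)$ for some $p$, then $E$ and $F$ have the same colour.

**Lemma 5.** *The closures $\overline{U_\emptyset}$ and $\overline{U_N}$ intersect.*

*Proof.* For $c>\beta$, the compact set $K_c$ is connected by Proposition 4. Hence the nested intersection $K_\beta=\bigcap_{c>\beta}K_c$ is connected.

A set with $A=\beta$ is nontrivial by (5). It is therefore not a local minimiser, so it is a limit of sets with $A<\beta$. Thus $K_\beta=\overline{U_\emptyset}\cup\overline{U_N}$. Both closed sets are nonempty by (5), so they intersect. ∎

**Lemma 6.** *Let $E\in\overline{U_T}$ and $F\in\mathcal C$. Then $F\in U_T$ in each of the following cases:*

1. *$E\Delta F\Subset B_r(p)$ for some $p$, and $A(F)<A(E)$;*
2. *$F=E$ and $A(E)<\beta$.*

*Proof.* Take $E_j\in U_T$ with $\sum_j|E_j\Delta E|<\infty$. After passing to a subsequence, $\mu_{E_j}\rightharpoonup\mu_E+\theta$ for a measure $\theta\ge0$, and
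$$A(E)+\theta(N)=\lim A(E_j)\le\beta.$$
In both cases there is a ball $B_{r'}(p_1)$, with $r'<r$, such that
$$E\Delta F\Subset B_{r'}(p_1),\qquad A(F)+\theta\big(N\setminus B_{r'}(p_1)\big)<\beta.\tag{6}$$
In case 1 take $p_1=p$. In case 2 take $p_1\in\operatorname{spt}\theta$, or any point if $\theta=0$.

Extend this ball to a cover $B_{r'}(p_1),\dots,B_{r'}(p_\ell)$ of $N$. By the coarea formula, we can choose $s\in(r',r)$ so that, for every $k$,
$$\mathcal H^n\big((E_j\Delta E)\cap\partial B_s(p_k)\big)\to0\quad\text{as }j\to\infty,$$
and so that these spheres are null for $\mu_F$ and all $\mu_{E_j}$. We replace $E_j$ by $F$ one ball at a time:
$$O_k=B_s(p_1)\cup\dots\cup B_s(p_k),\qquad E_j^k=(F\cap O_k)\cup(E_j\setminus O_k).$$
Then $E_j^0=E_j$ and $E_j^\ell=F$.

Let $k\ge1$. Since $F=E$ near the closed set $N\setminus O_k$, we have $E_j^k\to F$. By (F2) and (6),
$$\begin{aligned}\limsup_{j\to\infty}A(E_j^k)&\le\mu_F(O_k)+(\mu_E+\theta)(N\setminus O_k)-\lambda|F|\\&=A(F)+\theta(N\setminus O_k)<\beta.\end{aligned}$$
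So for large $j$, all of $E_j^0,\dots,E_j^\ell$ have $A<\beta$. Consecutive ones differ only in a ball of radius $s<r$. By (∗), $F$ has the colour of $E_j$. ∎

**Proof of Theorem A, apart from connectedness and index.** Take $E\in\overline{U_\emptyset}\cap\overline{U_N}$. No set has both colours, so neither case of Lemma 6 can occur.

The failure of case 2 means that $A(E)=\beta$, so $E$ is nontrivial by (5). The failure of case 1 means that $E$ minimises in every ball of radius $r$.

Apply (F3) with $\Omega=N$. The hypersurface $M$ is nonempty because $P(E)>0$. It is embedded, is two-sided with normal $\nu$, and has mean curvature $\lambda$. The compact set $\overline M\setminus M=S$ has the stated size. ∎

This completes the proof of the main theorem of [BWo].

## 5. Connectedness and index

The Morse index of $M$ is the index of $Q$ on $C_c^\infty(M)$. Let $M'$ be a component of $M$, and let $\zeta$ be a cutoff as in (4), now vanishing near all of $S$. If the right side of (4) is small enough, then
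$$Q(\zeta\mathbf 1_{M'})\le\int_{M'}\big(|\nabla\zeta|^2-\kappa\zeta^2\big)<0 .$$
So the index is at least the number of components. It remains to show that it is at most one.

Note that colour is locally constant on $K_c$ for $c<\beta$. Indeed, each $U_T\cap K_c$ is either empty or the component of $T$ in $K_c$, and so is closed.

Suppose $Q$ is negative definite on a plane with basis $\varphi_1,\varphi_2$. Extend $\varphi_i\nu$ to smooth vector fields $X_i$ supported away from $S$. For $z\in\mathbb R^2$, let $\Phi_z$ be the time-one flow of $z_1X_1+z_2X_2$, and put $\alpha(z)=A(\Phi_zE)$. Then $\alpha(0)=\beta$, $\nabla\alpha(0)=0$, and $\nabla^2\alpha<0$ on a small closed disc $D$ about $0$. The connected family $\{\Phi_zE:z\in\partial D\}$ lies in some $K_c$ with $c<\beta$, so it has a single colour.

Choose $E_j\to E$ of the other colour. Since $A(E_j)<\beta=A(E)$, lower semicontinuity gives $P(E_j)\to P(E)$. By the area formula and Reshetnyak's continuity theorem [AFP, Theorem 2.39], the functions $\alpha_j(z)=A(\Phi_zE_j)$ converge to $\alpha$ in $C^2(D)$. So they are concave for large $j$.

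Of two antipodal points of $\partial D$, one, say $z$, satisfies $\nabla\alpha_j(0)\cdot z\le0$ along a subsequence. Then $\alpha_j(tz)\le A(E_j)<\beta$ for $0\le t\le1$, so $\Phi_zE_j$ has the colour of $E_j$. But $\Phi_zE_j\to\Phi_zE$ and $\alpha_j(z)\to\alpha(z)<\beta$. This contradicts the local constancy of colour, and Theorem A is proved. ∎

## 6. The Allen–Cahn min-max

Nothing above depends on this section. Here we show that the same idea applies to the particular min-max studied in [BWo].

Let $W\ge0$ be smooth, with critical points exactly $-1,0,1$ and with $W(\pm1)=0<W''(\pm1)$. As in [BWi], assume that $W''$ lies between positive constants outside $[-2,2]$. Put $\sigma=\int_{-1}^1\sqrt{W/2}$. For $u\in H^1(N)$, define
$$e(u)=\frac1{2\sigma}\Big(\frac\varepsilon2|\nabla u|^2+\frac{W(u)}\varepsilon\Big),\qquad V(u)=\int\frac{1+u}2,\qquad\mathcal F(u)=\int e(u)-\lambda V(u).$$
Up to normalisation, $\mathcal F$ is the functional of [BWo]. Its critical points, called *solutions*, satisfy $\varepsilon^2\Delta u=W'(u)-\varepsilon\sigma\lambda$.

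For small $\varepsilon$, the least and greatest constant solutions are $a=-1+O(\varepsilon)$ and $b=1+O(\varepsilon)$. They are strictly stable. By the maximum principle, every other solution lies strictly between them.

We use three standard facts.

- **Mountain pass** [BWi, §5]. The min-max value $\beta_\varepsilon$ of $\mathcal F$ over paths from $a$ to $b$ is bounded as $\varepsilon\to0$. It is attained by a solution $u_\varepsilon\ne a,b$ of index at most one.
- **Γ-convergence** [Mod]. If $\int e(v_\varepsilon)$ is bounded, a subsequence converges in $L^1$ to $2\mathbf 1_G-1$ for some $G\in\mathcal C$, and any weak limit of its measures $e(v_\varepsilon)$ is at least $\mu_G$. Every $G\in\mathcal C$ has a uniformly bounded *recovery sequence* $q_\varepsilon\to2\mathbf 1_G-1$ with $e(q_\varepsilon)\rightharpoonup\mu_G$.
- **Equipartition** ([HT]; see [BWi, §3] for manifolds). For uniformly bounded solutions $w_\varepsilon$ of bounded energy on an open set, $e(w_\varepsilon)-\frac{\varepsilon}{2\sigma}|\nabla w_\varepsilon|^2\to0$ in $L^1_{\rm loc}$.

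Choose $R$ so small that, in addition, for every $p$,
$$|B_{2R}(p)|<m,\qquad P(B_{2R}(p))+|\lambda||B_{2R}(p)|<\omega,\tag{7}$$
and let $r$ be given by Lemma 1.

**Theorem B.** *For small $\varepsilon$, $u_\varepsilon$ minimises $\mathcal F$ in every ball of radius $r$. If $u_\varepsilon\to2\mathbf 1_E-1$ along a sequence $\varepsilon\to0$, then $e(u_\varepsilon)\rightharpoonup\mu_E$, and the regular part of the boundary of $E$ has all the properties in Theorem A.*

Thus the limit interface is embedded, has multiplicity one, and has no additional minimal part. This contains Theorems 2 and 4 and Corollary 1 of [BWo].

*Proof.* **Step 1: two colours.** Let $w$ be a stable solution on an open set $\Omega$. Testing stability with $\varphi|\nabla w|$ and using Bochner's formula gives
$$\kappa\int\varphi^2|\nabla w|^2\le\int|\nabla\varphi|^2|\nabla w|^2,\qquad\varphi\in C_c^\infty(\Omega).\tag{8}$$
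So stable solutions on $N$ are constant. Constant solutions other than $a,b$ have $\mathcal F\to\infty$ as $\varepsilon\to0$. Hence $a,b$ are the only stable solutions with $\mathcal F\le\beta_\varepsilon$.

The parabolic Allen–Cahn flow is continuous on $H^1$, preserves order and decreases $\mathcal F$, and every orbit subconverges to a solution. The basins of attraction of $a$ and $b$ are open and disjoint. They play the role of the colours.

Let $u\ne a,b$ be a solution with $\mathcal F(u)\le\beta_\varepsilon$. It is unstable; let $\psi>0$ be its first eigenfunction. For small $t>0$, $u+t\psi$ is a strict subsolution with smaller energy, so its orbit increases to a solution $u'$. This solution is stable. Otherwise, subtracting from $u'$ a small multiple of its positive first eigenfunction would give a supersolution blocking the orbit. So $u'=b$. Likewise $u-t\psi$ flows to $a$.

The two orbits and the segment between $u\pm t\psi$ form a path from $a$ to $b$ with maximum $\mathcal F(u)$. So $\mathcal F(u)=\beta_\varepsilon$ (compare [GG]). Consequently every function with $\mathcal F<\beta_\varepsilon$ lies in one of the two basins.

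**Step 2: going downhill with a ball frozen.** Suppose that, along a sequence $\varepsilon\to0$, we have $\mathcal F(u_\varepsilon+\xi)<\beta_\varepsilon$ for some $\xi\in H^1$ vanishing outside $B=B_r(p_\varepsilon)$. Truncate $u_\varepsilon+\xi$ at $a$ and $b$, and then multiply $\xi$ by a factor slightly below $1$. In this way we may assume that $u_\varepsilon+\xi$ takes values in a compact subinterval of $(a,b)$.

By Step 1, for a small $t$ of suitable sign, $v_0=u_\varepsilon+t\psi$ and $v_0+\xi$ lie in different basins. They take values in $[a,b]$ and satisfy $\mathcal F(v_0+\xi)<\mathcal F(v_0)<\beta_\varepsilon$.

On the affine space $\mathcal X=\{v\in H^1:v=v_0\text{ on }B\}$, the difference $\mathcal F(v+\xi)-\mathcal F(v)$ is a negative constant. Let $\mathcal Y$ be the component of $v_0$ in the relatively open set $\mathcal X\cap\{\mathcal F<\beta_\varepsilon\}$. The connected sets $\mathcal Y$ and $\mathcal Y+\xi$ then lie in different basins.

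On $\mathcal X$, the functional $\mathcal F$ is coercive and its gradient is a compact perturbation of a linear isomorphism, so it satisfies the Palais–Smale condition. Also $\mathcal F=\beta_\varepsilon$ on $\partial\mathcal Y$. By Ekeland's principle, $\mathcal F$ attains its infimum over $\mathcal Y$ at some $w=w_\varepsilon$. This $w$ is a stable solution outside $\overline B$. By the maximum principle, $w$ and $w+\xi$ take values in $[a,b]$. We now show that they lie in the same basin, which is a contradiction.

**Step 3: the analogue of Lemmas 2 and 3.** We may assume $p_\varepsilon\to p$. Take $\phi,X$ from Lemma 1 for $p$. For small $\varepsilon$, $w$ is a stable solution on a fixed neighbourhood of their supports. Let $\nu$ be a measurable unit vector field with $\nabla w=|\nabla w|\nu$. Stationarity along $X$ reads
$$\int e(w)\operatorname{div}X-\frac\varepsilon{2\sigma}|\nabla w|^2\langle\nabla_\nu X,\nu\rangle=\lambda\int\frac{1+w}2\operatorname{div}X .$$
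Put $\Psi(s)=\frac1{2\sigma}\int_{-1}^s\sqrt{2W}$. Then $\Psi(w)-\frac{1+w}2\to0$ in $L^1$, and $|\nabla\Psi(w)|\le e(w)$. On the left, use equipartition. On the right, replace $\frac{1+w}2$ by $\Psi(w)$ and integrate by parts. This gives
$$\int\big(\operatorname{div}_\nu X-|\lambda||\langle X,\nu\rangle|\big)\,e(w)\le o(1).$$
Together with (2), (8) and equipartition, this yields $\int\phi^2e(w)\to0$. So, along a subsequence, $w$ tends to one of the constants $\pm1$ outside $B_R(p)$. Assume the constant is $-1$; the other case is symmetric.

Let $q$ be a recovery sequence for $B_{2R}(p)$ that equals $b$ on $B_R(p)$. The usual truncated one-dimensional profile, plus the constant $b-1=O(\varepsilon)$, will do. Then $\bar w=\max(w,q)$ dominates both $w$ and $w+\xi$, and
$$e(\bar w)\le e(q)+e(w)\mathbf 1_{N\setminus B_R(p)}.$$
By (7), $\limsup\mathcal F(\bar w)<\omega$ and $\lim V(\bar w)<m$. On the other hand, (1) and Γ-convergence give
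$$\beta_\varepsilon\ge\inf_{\{V=m\}}\mathcal F\ge\omega-o(1).$$
So $\mathcal F(\bar w)<\beta_\varepsilon$, and the orbit of $\bar w$ never reaches $\{V=m\}$. It therefore converges to $a$. By comparison, so do the orbits of $w$ and $w+\xi$. This contradiction proves that $u_\varepsilon$ minimises in balls of radius $r$.

**Step 4: the limit.** This is the usual passage to the limit for minimisers. Pass to a subsequence with $e(u_\varepsilon)\rightharpoonup\mu\ge\mu_E$. Suppose $F\Delta E\Subset B_s=B_s(p)$, where $s<r$ and $(\mu+\mu_F)(\partial B_s)=0$. Let $q$ be a recovery sequence for $F$, and fix $0<\delta<r-s$.

Since $u_\varepsilon-q\to0$ in $L^1(B_{s+\delta}\setminus B_s)$, this annulus contains a shell of width $\varepsilon$ on which $\int|u_\varepsilon-q|=o(\varepsilon)$. Interpolate linearly across the shell, from $q$ inside to $u_\varepsilon$ outside. The energy density on the shell is at most $C\big(e(u_\varepsilon)+e(q)+|u_\varepsilon-q|/\varepsilon\big)$. Comparing $u_\varepsilon$ with this competitor, and letting $\varepsilon\to0$ and then $\delta\to0$, gives
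$$\mu(B_s)-\lambda|E|\le\mu_F(B_s)-\lambda|F|.$$
Taking $F=E$ shows that $\mu=\mu_E$. General $F$ then shows that $E$ minimises in balls of radius $r$. Also $A(E)=\lim\beta_\varepsilon\ge A(T)+\omega$ for both trivial $T$, by (1) and Γ-convergence. So $E$ is nontrivial, and (F3) gives $M$.

**Step 5: index.** As in §5, it suffices to show that the index is at most one. We use inner variations, following [L]. Suppose the index is larger, and define $\Phi_z$ and $\alpha$ as in §5, with extensions satisfying $\nabla_\nu X_i=0$ on $M$. Let $J_z$ be the Jacobian of $\Phi_z$. On $M$, put $\gamma_z=|(D\Phi_z)^{-\mathsf T}\nu|=1+O(|z|^2)$.

By Step 4, $\Psi(u_\varepsilon)\to\mathbf 1_E$ with convergence of total variations. By equipartition and Reshetnyak's theorem, the functions $z\mapsto\mathcal F(u_\varepsilon\circ\Phi_z^{-1})$ converge in $C^2(D)$ to
$$\int\tfrac12(1+\gamma_z^2)J_z\,d\mu_E-\lambda|\Phi_zE|=\alpha(z)+\tfrac12\int(\gamma_z-1)^2J_z\,d\mu_E=\alpha(z)+O(|z|^4).$$
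Their Hessians at $0$ are therefore eventually negative definite. Since $u_\varepsilon$ is a critical point, its index is then at least two, a contradiction. ∎

## References

[AFP] L. Ambrosio, N. Fusco, D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems*, Oxford University Press, 2000.

[BCE] J. L. Barbosa, M. do Carmo, J. Eschenburg, Stability of hypersurfaces of constant mean curvature in Riemannian manifolds, *Math. Z.* 197 (1988).

[BM] C. Bellettini, K. Marshall-Stevens, On isolated singularities and generic regularity of min-max CMC hypersurfaces, arXiv:2307.10388.

[BWi] C. Bellettini, N. Wickramasekera, The inhomogeneous Allen–Cahn equation and the existence of prescribed-mean-curvature hypersurfaces, arXiv:2010.05847.

[BWo] C. Bellettini, M. Workman, Embeddedness of min-max CMC hypersurfaces in manifolds with positive Ricci curvature, arXiv, December 2022.

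[CLS] O. Chodosh, Y. Liokumovich, L. Spolaor, Singular behavior and generic regularity of min-max minimal hypersurfaces, *Ars Inven. Anal.* (2022), Paper No. 2.

[D] A. Dey, Existence of multiple closed CMC hypersurfaces with small mean curvature, *J. Differential Geom.* 125 (2023).

[GG] P. Gaspar, M. Guaraco, The Allen–Cahn equation on closed manifolds, arXiv:1608.06575.

[HT] J. Hutchinson, Y. Tonegawa, Convergence of phase interfaces in the van der Waals–Cahn–Hilliard theory, *Calc. Var. PDE* 10 (2000).

[L] N. Q. Le, On the second inner variation of the Allen–Cahn functional and its applications, *Indiana Univ. Math. J.* 60 (2011).

[Mag] F. Maggi, *Sets of Finite Perimeter and Geometric Variational Problems*, Cambridge University Press, 2012.

[Mod] L. Modica, The gradient theory of phase transitions and the minimal interface criterion, *Arch. Rational Mech. Anal.* 98 (1987).

[Mor] F. Morgan, Regularity of isoperimetric hypersurfaces in Riemannian manifolds, *Trans. Amer. Math. Soc.* 355 (2003).

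[P] J. Pitts, *Existence and Regularity of Minimal Surfaces on Riemannian Manifolds*, Princeton University Press, 1981.

[ZZ] X. Zhou, J. Zhu, Min-max theory for constant mean curvature hypersurfaces, *Invent. Math.* 218 (2019).
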